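\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{Sharp rates for anisotropic Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D$ be the dictionary of all affine images of a Gaussian. Erb, Hangelbroek and Ron proved that $N$-term approximation from $\D$ in $L_2(\Rr^2)$ is as fast as curvelet thresholding. For cartoon functions their rate is $N^{-1}(\log N)^{3/2}$. We extend their theorem to expansions in arbitrary affine images of Schwartz functions, in any dimension and in $L_p$, with no frame or Bessel hypothesis.

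We then find the exact order for planar cartoons. It is $N^{-1}$ in $L_2$, and $N^{-2/p}$ in $L_p$ when the pieces are smooth enough. The lower bound holds for each individual function that jumps across a curved edge, however smooth the edge, and it places no restriction on the coefficients, centers or covariances. Thus Gaussian mixtures remove the logarithm from the curvelet bound and can do no better, even for a disc. The main tool is a Bernstein inequality for univariate Gaussian sums that depends on the centers alone. We prove it by a length--area argument for the heat equation.
\end{abstract}

\section{Introduction}

\subsection{Approximation from the Gaussian dictionary}

The Gaussian dictionary on $\Rr^d$ is
$$\D:=\{x\mapsto e^{-|A(x-b)|^2}\mid A\in GL(d,\Rr),\ b\in\Rr^d\}.$$
An \emph{$N$-term mixture} is a real linear combination of at most $N$ members of $\D$. For a real function $f$ we study
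$$\sigma_N(f)_p:=\inf\{\|f-S\|_{L_p(\Rr^d)}\mid S\text{ is an $N$-term mixture}\}.$$

For isotropic smoothness classes, mixtures attain the wavelet rates \cite{KP,HR}. The anisotropic problem was treated by Erb, Hangelbroek and Ron \cite{EHR}, whose paper is our starting point. For $\alpha>1/2$, let $\mathcal C_\alpha$ consist of the $f\in L_2(\Rr^2)$ whose $n$th largest curvelet coefficient is $O(n^{-\alpha})$. Their main theorem is
\begin{equation}\label{ehr}
f\in\mathcal C_\alpha\quad\Longrightarrow\quad \sigma_N(f)_2=O(N^{1/2-\alpha}).
\end{equation}
The proof shows that the errors made on individual curvelets form a Bessel system. That step, which adapts ideas from \cite{dHGR}, depends on the parabolic tiling of the frequency plane. The same argument gives $\sigma_N(f)_2=O(N^{-1}(\log N)^{3/2})$ for the cartoon functions of Cand\`es and Donoho \cite{CD}. More recently, in work on Gaussian splatting, Wang \cite[Theorem 9]{Wang} states the rate $N^{-1/2}(\log N)^c$ for cartoons in $\Rr^3$.

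The lower bounds that we know of are of two kinds. Counting arguments \cite{Don,MM,Wang} concern the worst function in a class, and they lose a logarithm or restrict the search for the terms. The geometric bound in \cite[Appendix E.4]{Kim} assumes bounded nonnegative weights and bounded eccentricity. Neither kind decides whether mixtures can exploit an edge that is smoother than $C^2$. This is a real question, since the level curves of a Gaussian are curved, and since signed combinations can cancel to high order.

\subsection{Our main results}

We state the $L_2$ versions here. The first result removes the curvelet structure from \eqref{ehr}.

\begin{theorem}\label{intro1}
Let $d\ge1$ and $\alpha>1/2$. Let $\psi_1,\psi_2,\dots$ be images, under arbitrary unitary affine changes of variables, of functions from a bounded subset of the Schwartz space $\Sch(\Rr^d)$. If
$$|\omega_n|=O(n^{-\alpha})\qquad\text{and}\qquad \Big\|f-\sum_{n\le m}\omega_n\psi_n\Big\|_2=O(m^{1/2-\alpha}),$$
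then $\sigma_N(f)_2=O(N^{1/2-\alpha})$.
\end{theorem}

No relation between the affine maps is assumed, so one expansion may mix all eccentricities and orientations. The curvelet case is \eqref{ehr}. In Appendix \ref{app} we check this, and we show that the exponent is sharp on $\mathcal C_\alpha$.

The second result settles the cartoon problem in the plane.

\begin{theorem}\label{intro2}
Let $f=f_1+f_2\chi_\Omega$, where $f_1,f_2\in C_c^2(\Rr^2)$ and $\Omega$ is a compact domain with $C^2$ boundary. Suppose that $f_2\ne0$ at some point of $\partial\Omega$ where the curvature is not zero. Then there are constants $c_f,C_f>0$ such that
$$c_fN^{-1}\le\sigma_N(f)_2\le C_fN^{-1}\qquad\text{for all }N\ge1 .$$
\end{theorem}

The upper bound does not need the curvature hypothesis. The lower bound applies to $\chi_\Omega$ for every such $\Omega$, so no amount of smoothness of the boundary improves the rate. Curvature is what matters: by Lemma \ref{individual} below, the indicator of a polygon is approximated faster than any power of $N$.

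\subsection{The method}

{\bf Upper bounds.} As in \cite{DR,HR,EHR}, we approximate each term of an expansion separately and give larger budgets to the leading terms. The new ingredient in Theorem \ref{intro1} is that the individual approximants are \emph{random and unbiased}. Their errors are then orthogonal on average, and no Bessel estimate is needed. The debiasing device is that of Rhee and Glynn \cite{RG}. Random sampling in $N$-term approximation goes back to Maurey \cite{Pis}, and for $\alpha>1$ Theorem \ref{intro1} can also be derived from that approach in the form given in \cite{DT}. For cartoons we expand in polynomial pieces on simplices instead of curvelets, and the logarithm disappears.

{\bf Lower bounds.} On each vertical line, a planar mixture is a univariate Gaussian sum whose centers lie on $N$ fixed straight lines. These lines cannot stay close to a curved edge. Our Bernstein inequality turns this into a bound of order $N^2$ for the slope of a bounded mixture at half of the points of the edge. So the edge is blurred over a width of order $N^{-2}$.

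The inequality is an analogue of the Borwein--Erd\'elyi inequality for exponential sums \cite{BE}. We regard the Gaussians as point sources for the heat equation, as Kalai, Moitra and Valiant \cite{KMV} did to count zeros. From the solution we build a planar map of bounded valence, and we argue in the spirit of the length--area principle for multivalent functions \cite{Hay}.

\subsection{Organization}

Section \ref{sec:results} gives the full statements and two key lemmas. Section \ref{sec:proofs} derives the theorems from the lemmas. The first lemma is proved in section \ref{sec:individual} and the second in section \ref{sec:bernstein}. The appendix deals with curvelets.

\section{Setting and main results}\label{sec:results}

\subsection{Generators and atoms}

Fix $1\le p<\infty$. By a \emph{family of generators} we mean a set $\B$ of one of two kinds:
\begin{enumerate}
\item[(a)] a bounded subset of $\Sch(\Rr^d)$;
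\item[(b)] the set of all $P\chi_\Delta$ with $\deg P\le k$ and $\|P\chi_\Delta\|_p\le1$, where $k$ is fixed and $\Delta$ is the simplex with vertices $0,e_1,\dots,e_d$.
\end{enumerate}
An \emph{atom} is a function $|\det A|^{1/p}\psi(A(\cdot-b))$ with $\psi\in\B$, $A\in GL(d,\Rr)$ and $b\in\Rr^d$. The operation that takes a generator to an atom is an isometry of $L_p$, and it takes $M$-term mixtures to $M$-term mixtures.

\subsection{The main results}

\begin{theorem}[Affine expansions]\label{transfer}
Let $r:=\min(p,2)$ and $K>0$. For every $f\in L_p(\Rr^d)$, all atoms $\psi_1,\dots,\psi_m$ and all scalars $\omega_1,\dots,\omega_m$,
$$\sigma_{24m}(f)_p\le\Big\|f-\sum_{n=1}^m\omega_n\psi_n\Big\|_p+C\Big(\sum_{n=1}^m\Big(\frac nm\Big)^K|\omega_n|^r\Big)^{1/r}.$$
The constant $C$ depends only on $\B$, $d$, $p$ and $K$.
\end{theorem}

Theorem \ref{intro1} follows by taking $p=2$ and $K=2\alpha$. Theorem \ref{intro2} is the case $d=p=k=2$ of the next result.

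\begin{theorem}[Cartoons]\label{cartoon}
Let $d\ge2$, $1\le p<\infty$, and let $k\ge4/p$ be an integer. Let $f=f_1+f_2\chi_\Omega$, where $f_1,f_2\in C_c^k(\Rr^d)$ and $\Omega$ is a compact domain with $C^2$ boundary.
\begin{enumerate}
\item[(i)] $\sigma_N(f)_p\le C_fN^{-2/(p(d-1))}$ for all $N\ge1$.
\item[(ii)] If $d=2$, and $f_2\neq0$ at a point of $\partial\Omega$ with nonzero curvature, then $\sigma_N(f)_p\ge c_fN^{-2/p}$ for all $N\ge 1$, with $c_f>0$.
\end{enumerate}
\end{theorem}

In higher dimensions the picture changes.

\begin{theorem}[Balls]\label{ball}
Let $B$ be the unit ball of $\Rr^d$, $d\ge3$. Then, for all $N\ge1$,
$$\frac{c_d}{\sqrt N\,\log(2+N)}\le\sigma_N(\chi_B)_2\le\frac{C_d}{\sqrt N}.$$
\end{theorem}

So for $d=3$ and $p=2$, the bound in Theorem \ref{cartoon}(i) is sharp up to a logarithm. For $d\ge4$ the ball is approximated faster than that bound predicts. We do not know whether the logarithm in Theorem \ref{ball} can be removed.

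The proofs rest on two lemmas. Put $w(x):=(1+|x|)^{d+1}$.

\begin{lemma}[Individual approximation]\label{individual}
For every $\psi\in\B$ and every integer $M\ge1$ there is an $M$-term mixture $G_{\psi,M}$ such that, for every $K$,
$$\|w\,(\psi-G_{\psi,M})\|_p\le C_KM^{-K}.$$
The constant $C_K$ is independent of $\psi$ and $M$.
\end{lemma}

Put $\Phi(s):=s^{-1}\log(2+s)$ for $s>0$, and $\Phi(0):=\infty$. This function is decreasing.

\begin{lemma}[Bernstein inequality]\label{bernstein}
There is an absolute constant $c_0>0$ with the following property. Let $S(x)=\sum_{k=1}^Nc_ke^{-a_k(x-\mu_k)^2}$ with $c_k,\mu_k\in\Rr$ and $a_k>0$. If $y\in\Rr$ and $R>0$ satisfy
$$\sum_{k=1}^N\Phi\big(R|y-\mu_k|\big)\le c_0,$$
then $|S'(y)|\le 8e^4R\,\|S\|_{L_\infty(\Rr)}$.
\end{lemma}

The hypothesis involves neither the coefficients $c_k$ nor the widths.

\section{Proof of the main theorems}\label{sec:proofs}

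\subsection{Affine expansions}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\psi$ be an atom, and put $K':=2K+2$. By Lemma \ref{individual} there are $2^i$-term mixtures $S_i$ with $\|\psi-S_i\|_p\le C2^{-iK'}$. Given a real budget $M\ge1$, define $i_0$ by $2^{i_0}\le M<2^{i_0+1}$. Draw an integer $I\ge i_0$ with probabilities $\pi_i:=\frac34\,4^{i_0-i}$, and set
$$G:=S_{i_0}+\frac{S_{I+1}-S_I}{\pi_I}.$$
The series for $\Ex G$ telescopes, so $\Ex G=\psi$. The expected number of terms of $G$ is at most $2^{i_0}+3\sum_i\pi_i2^i\le6M$. Since $K'r>2(r-1)$,
$$\Ex\|G-\psi\|_p^r\le C2^{-i_0K'r}+C\sum_{i\ge i_0}\pi_i^{1-r}2^{-iK'r}\le CM^{-K'r}.$$

Apply this independently to each $\psi_n$, with budget $M_n:=\sqrt{m/n}$. We obtain random mixtures $G_n$ with $\Ex\|G_n-\psi_n\|_p^r\le C(n/m)^K$. Since $\sum_nM_n\le2m$, the mixture $\sum_n\omega_nG_n$ has at most $12m$ terms on average.

The space $L_p$ has type $r$. That is, $\Ex\|\sum X_n\|_p^r\le C_p\sum\Ex\|X_n\|_p^r$ for independent $L_p$-valued random variables of mean zero \cite[Chapter 9]{LT}. For $p=2$ this is just orthogonality. Hence
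$$\Ex\Big\|\sum_{n=1}^m\omega_n(G_n-\psi_n)\Big\|_p^r\le C\sum_{n=1}^m\Big(\frac nm\Big)^K|\omega_n|^r .$$
By Markov's inequality, the number of terms exceeds $24m$ with probability at most $1/2$. The $r$th power of the error exceeds three times its mean with probability at most $1/3$. Some outcome avoids both events.
\end{proof}

\subsection{Cartoons: the upper bound}

\begin{proof}[Proof of Theorem \ref{cartoon}(i)]
Write $x=(x',x_d)$. By a finite partition of unity and affine invariance, we may assume that $f=F\chi_{\{x_d<g(x')\}}$, where $F\in C^k$ is supported in $[0,1]^d$ and $g\in C^2([0,1]^{d-1})$.

{\bf The expansion.} For $j\ge0$, let $g_j$ be the piecewise linear interpolant of $g$ on the Kuhn triangulation of mesh $2^{-j}$. These triangulations are nested. Cut $[0,1]^d$ into dyadic cubes of side $2^{-\lceil j/2\rceil}$. On each cube let $F_j$ be a Taylor polynomial of $F$ of degree $k-1$, and let $F_j=0$ outside $[0,1]^d$. Put
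$$u_j:=F_j\chi_{\{x_d<g_j(x')\}},\qquad u_{-1}:=0,\qquad s_j:=u_j-u_{j-1}.$$
We have $\|g-g_j\|_\infty\le C4^{-j}$ and $\|F-F_j\|_\infty\le C2^{-jk/2}$. Therefore
\begin{equation}\label{levels}
\|f-u_j\|_p+\|s_j\|_p\le C2^{-2j/p}.
\end{equation}

On a cube that misses the graphs of $g_j$ and $g_{j-1}$, the function $s_j$ is a polynomial. We triangulate such a cube with $O(1)$ simplices. We cut each remaining cube into vertical prisms over the simplices of mesh $2^{-j}$, and we cut the prisms along the two graphs. The resulting convex polytopes have $O(1)$ facets, so each is a union of $O(1)$ simplices. The $g_j$ are uniformly Lipschitz, so only $O(1)$ of the remaining cubes lie over any base simplex.

Thus $s_j=\sum_nq_n$, where the $q_n$ are polynomials of degree less than $k$ restricted to simplices $\Delta_n$ with disjoint interiors. The simplices are of two kinds:
\begin{itemize}
\item those in a cube of the first sort, with $O(1)$ of them per cube;
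\item those whose projection to $\Rr^{d-1}$ lies in a dyadic cube of side $2^{-j}$, with $O(1)$ of them per such cube.
\end{itemize}
Their number is at most $C(2^{jd/2}+2^{j(d-1)})\le C2^{j(d-1)}$.

{\bf The error at one level.} Let $T_n$ be an affine map of $\Delta_n$ onto $\Delta$. Put $v_n:=T_n^{-1}(0)$ and $w_n:=w\circ T_n$. The vector $x-v_n$ is a combination of edges of $\Delta_n$ whose coefficients are the coordinates of $T_nx$. Hence $|x-v_n|\le C2^{-j/2}|T_nx|$ for simplices of the first kind, and $|x'-v_n'|\le C2^{-j}|T_nx|$ for those of the second kind. Summing over the cubes gives $\sum_n1/w_n\le C$ on $\Rr^d$.

By Lemma \ref{individual}, each $q_n$ has an $M$-term approximant whose error $E_n$ satisfies $\|w_nE_n\|_p\le CM^{-5}\|q_n\|_p$. H\"older's inequality and $w_n\ge1$ give
$$\Big|\sum_nE_n\Big|^p\le\Big(\sum_n\frac1{w_n}\Big)^{p-1}\sum_nw_n^{p-1}|E_n|^p\le C\sum_n|w_nE_n|^p .$$
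Since $\sum_n\|q_n\|_p^p=\|s_j\|_p^p$, we get $\|\sum_nE_n\|_p\le CM^{-5}\|s_j\|_p$.

{\bf The budget.} Fix $J$, and use $M_j:=\lceil2^{(J-j)/2}\rceil$ Gaussians for each piece at level $j\le J$. The total number is at most $C2^{J(d-1)}$. By \eqref{levels}, the total error is at most
$$C2^{-2J/p}+C\sum_{j=0}^J2^{-5(J-j)/2}\,2^{-2j/p}\le C2^{-2J/p}.$$
Taking $2^{J(d-1)}$ comparable to $N$ completes the proof.
\end{proof}

\subsection{Cartoons: the lower bound}

Let $D\subset\Rr^{d-1}$ be a closed ball and let $g$ be continuous on $D$. We say that $f$ \emph{jumps across the graph of $g$} if the two limits of $f(x',y)$ as $y\to g(x')^\pm$ exist uniformly for $x'\in D$, and their difference is bounded away from zero.

Let $S$ be an $N$-term mixture. On the vertical line over $x'$, its $k$th term is a multiple of a univariate Gaussian. Completing the square shows that the center $\mu_k(x')$ of this Gaussian is an \emph{affine} function of $x'$. Put
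$$d_k(x'):=|g(x')-\mu_k(x')|.$$

\begin{lemma}\label{edge}
Let $f\in L_p\cap L_\infty$ jump across the graph of $g$, and let $R\ge1$. If $\sum_k\Phi(Rd_k)\le c_0$ on a measurable set $X\subset D$, then
$$\|f-S\|_p^p\ge c\,|X|/R,$$
where $c>0$ does not depend on $S$, $N$, $R$ or $X$.
\end{lemma}

\begin{proof}
Let $\phi_\delta(y):=(\sqrt\pi\,\delta)^{-1}e^{-y^2/\delta^2}$. For $x'\in X$, put $F:=f(x',\cdot)$, $s:=S(x',\cdot)$, $y:=g(x')$ and $E:=\|F-s\|_{L_p(\Rr)}$.

As $\delta\to0$, the quantity $\delta(F*\phi_\delta)'(y)$ tends uniformly to $\pi^{-1/2}$ times the jump. So its modulus is at least some $c_1>0$ for all $\delta\le\delta_0$. By H\"older's inequality,
$$\|(F-s)*\phi_\delta\|_\infty+\delta\|(F-s)*\phi_\delta'\|_\infty\le C\delta^{-1/p}E.$$
The function $s*\phi_\delta$ is a Gaussian sum with the same centers as $s$. Lemma \ref{bernstein} therefore gives
$$c_1-C\delta^{-1/p}E\le\delta\,|(s*\phi_\delta)'(y)|\le8e^4R\delta\,\big(\|f\|_\infty+C\delta^{-1/p}E\big).$$
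Take $\delta:=R^{-1}\min\big(\delta_0,\ c_1/(16e^4\|f\|_\infty)\big)$. Then $E^p\ge c/R$, and we integrate over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartoon}(ii)]
After a rigid motion, $f$ jumps across the graph of a function $g\in C^2(D)$, where $D$ is a compact interval and $g''\ge a>0$.

For each $k$ there is a set $Z_k\subset D$ of at most two points such that
\begin{equation}\label{quadratic}
d_k(x)\ge\tfrac a2\,\mathrm{dist}(x,Z_k)^2,\qquad x\in D.
\end{equation}
To see this, let $h:=g-\mu_k$, so that $h''\ge a$. Let $[x_-,x_+]$ be the set $\{h\le0\}$. If that set is empty, let $x_-=x_+$ be the minimum point of $h$. For $x>x_+$ we have $h(x)\ge\frac a2(x-x_+)^2$, and similarly for $x<x_-$. For $x_-<x<x_+$ we have $-h(x)\ge\frac a2(x-x_-)(x_+-x)$. So $Z_k:=\{x_-,x_+\}$ satisfies \eqref{quadratic}.

Let $\nu$ be the sum of the counting measures of the sets $Z_k$. Its mass is at most $2N$. Put $\Lambda:=12N/|D|$. By the weak type $(1,1)$ inequality for the maximal function, the set
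$$X:=\{x\in D\mid\nu([x-s,x+s])\le2\Lambda s\text{ for all }s>0\}$$
has measure at least $|D|/2$.

For $x\in X$, let $d_{(k)}$ be the $k$th smallest of the numbers $d_1(x),\dots,d_N(x)$. By \eqref{quadratic}, $k\le2\Lambda\sqrt{2d_{(k)}/a}$. That is, $d_{(k)}\ge c\,k^2/N^2$. With $R:=KN^2$ we obtain
$$\sum_{k=1}^N\Phi(Rd_k(x))\le\sum_{k=1}^\infty\Phi(cKk^2)\le c_0,$$
provided that $K$ is a large constant independent of $N$. Lemma \ref{edge} gives $\|f-S\|_p^p\ge cN^{-2}$.
\end{proof}

\subsection{Balls}

\begin{proof}[Proof of Theorem \ref{ball}]
Put $z:=e^{-|x|^2}$. If $P$ is a polynomial of degree less than $N$, then $zP(z)$ is an $N$-term mixture. With $h(z):=z^{-1}\chi_{[1/e,1]}(z)$,
$$\|\chi_B-zP(z)\|_2^2=C\int_0^1|h-P|^2\,z\,|\log z|^{d/2-1}\dif z\le C\|h-P\|_{L_2[0,1]}^2 .$$
The $L_2$ modulus of continuity of $h$ is $O(t^{1/2})$. By Jackson's theorem, the right side is $O(1/N)$ for a suitable $P$.

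For the lower bound, take $D:=\{|x'|\le1/2\}$ and $g(x'):=\sqrt{1-|x'|^2}$. Since $d\ge3$, a slab of width $s$ meets the unit sphere in a set of area at most $Cs$. Hence $|\{d_k\le s\}|\le Cs$. For a small constant $a>0$, the set $X_0:=\{\min_kd_k\ge a/N\}$ therefore has measure at least $\frac34|D|$.

Split $[a/N,1]$ into $O(\log(2+N))$ dyadic ranges of $d_k$. Each of them, and also the range $d_k\ge1$, contributes at most $CR^{-1}\log(2+R)$ to $\int_{X_0}\Phi(Rd_k)$. So
$$\int_{X_0}\sum_k\Phi(Rd_k)\le CN\log(2+N)\,\frac{\log(2+R)}R .$$
For $R:=KN\log^2(2+N)$ with $K$ large, this is at most $c_0|D|/4$. By Chebyshev's inequality, Lemma \ref{edge} applies with $|X|\ge|D|/2$.
\end{proof}

\section{Individual approximation}\label{sec:individual}

We prove Lemma \ref{individual}. Related estimates for smooth generators appear in \cite{HR,EHR}. Let $e_M(\psi)$ be the infimum of $\|w(\psi-S)\|_p$ over all $M$-term mixtures $S$. It suffices to show that $e_M(\psi)\le C_KM^{-K}$ uniformly on $\B$, for we may then choose $G_{\psi,M}$ within $2^{-M}$ of the infimum. The construction lets centers nearly coincide, and we make no claim about the size of the coefficients.

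\subsection{Schwartz generators}

Expand $\psi$ in the Hermite functions $h_\beta$, $\beta\in\{0,1,\dots\}^d$. The coefficients decay faster than any power of $|\beta|$, uniformly on bounded subsets of $\Sch$. Every Schwartz seminorm of $h_\beta$ grows at most polynomially in $|\beta|$. So the partial sum over $\beta\in\{0,\dots,m-1\}^d$ has weighted error at most $C_Km^{-K}$.

This partial sum is a linear combination of the derivatives $\partial^\beta e^{-|x|^2/2}$ with $\beta$ in the same set. Replace the derivatives by forward difference quotients of step $t$. The result is a mixture with centers in a single grid of $m^d$ points, and it converges to the partial sum in $\Sch$ as $t\to0$. Hence $e_{m^d}(\psi)\le C_Km^{-K}$ for every $K$.

\subsection{Polynomials on a simplex}

The polynomials of degree at most $k$ form a finite dimensional space, so it is enough to treat a single $P$. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $\Delta$. The open sets $\{\lambda_i>0\}$ cover $\Delta$. In the $i$th of them, $\Delta$ coincides with the orthant $\{\lambda_l\ge0\text{ for }l\ne i\}$. A partition of unity and $d+1$ fixed affine maps reduce the problem to
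$$\psi=\varphi\,\chi_{[0,\infty)^d},\qquad\varphi\in C_c^\infty(\Rr^d),\qquad\operatorname{supp}\psi\subset[0,1]^d.$$

Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Put $\eta(s):=\theta(s)-\theta(2s)$. For $j\in\{0,1,\dots\}^d$, let $A_j:=\mathrm{diag}(2^{j_1},\dots,2^{j_d})$ and
$$\psi_j(y):=\varphi(A_j^{-1}y)\prod_{i=1}^d\eta(y_i).$$
The $\psi_j$ form a bounded subset of $\Sch$. The difference
$$\psi-\sum_{j\in\{0,\dots,m\}^d}\psi_j\circ A_j$$
is bounded by $\|\varphi\|_\infty$, and it is supported in $\{x\in[0,1]^d\mid\min_ix_i\le2^{-m}\}$.

Approximate each $\psi_j$ by $m$ Gaussians, using the previous subsection. For any $E$ we have $\|w\cdot(E\circ A_j)\|_p\le2^{-|j|/p}\|wE\|_p$, where $|j|=\sum_ij_i$. Therefore
$$e_{m(m+1)^d}(\psi)\le C2^{-m/p}+C_Km^{-K}$$
for every $K$. This proves Lemma \ref{individual}. \qed

\section{The Bernstein inequality}\label{sec:bernstein}

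We prove Lemma \ref{bernstein}. After translating and scaling, we may assume that $y=0$, $R=1$ and $\|S\|_\infty\le1$. We may also assume that the Gaussians are distinct and that all $c_k\ne0$. The hypothesis reads
\begin{equation}\label{hyp}
\sum_k\Phi(|\mu_k|)\le c_0 .
\end{equation}
We take $c_0\le1/4$, so that $|\mu_k|>8$ for all $k$. In this section $C$ denotes absolute constants.

The plan is to compare the backward heat extension of $S$ with sine waves of frequency $\rho\in[1,2]$. If $S'(0)$ is large, there is a region around the origin in which the extension is the larger of the two. This region must contain a source. However, a small increase of $\rho$ halves the strip that confines the region, and \eqref{hyp} allows us to repeat this until no source is left.

\subsection{The heat extension}

Let $H(x,\tau):=(4\pi\tau)^{-1/2}e^{-x^2/(4\tau)}$ for $\tau>0$, and $H:=0$ for $\tau\le0$. Put $\tau_k:=-1-1/(4a_k)$, and choose $b_k$ so that
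$$u(x,\tau):=\sum_kb_kH(x-\mu_k,\tau-\tau_k)$$
satisfies $u(\cdot,-1)=S$. Away from the \emph{sources} $P_k:=(\mu_k,\tau_k)$, the function $u$ is smooth and $u_\tau=u_{xx}$. We work in the half plane $\tau\le0$, and we write $t:=-\tau$. For $1\le\rho\le2$, define
$$\zeta=\zeta_\rho:=\frac1{2\rho}\,e^{\rho^2\tau+i\rho x}\Big(u+\frac i\rho u_x\Big).$$
With $q:=(2\rho)^{-1}e^{\rho^2\tau}(u_{xx}+\rho^2u)$, which is real, differentiation gives
$$\zeta_x=\frac i\rho\,q\,e^{i\rho x},\qquad\zeta_\tau=\Big(q+\frac i\rho q_x\Big)e^{i\rho x}=\zeta_{xx}-2i\rho\,\zeta_x .$$
Consequently the Jacobian of the planar map $(x,\tau)\mapsto\zeta$ has one sign:
\begin{equation}\label{jacobian}
\operatorname{Im}(\overline{\zeta_x}\,\zeta_\tau)=-q^2/\rho=-\rho|\zeta_x|^2 .
\end{equation}

Put $\ell=\ell_\rho:=\log|\zeta_\rho|$, and write $\zeta_x/\zeta=\ell_x+i\vartheta$ where $\zeta\ne0$. The equation for $\zeta$ gives
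\begin{equation}\label{logeq}
\ell_\tau-\ell_{xx}=\ell_x^2-\vartheta^2+2\rho\vartheta .
\end{equation}
If $1\le\rho<\rho'\le2$, then $|\zeta_{\rho'}|\le(\rho/\rho')e^{-(\rho'^2-\rho^2)t}|\zeta_\rho|$. Hence
\begin{equation}\label{margin}
\ell_\rho\ge\ell_{\rho'}+\eps(1+t),\qquad\eps:=(\rho'-\rho)/2 .
\end{equation}

Since $u(\cdot,0)=H(\cdot,1)*S$, we have $|u|\le1$ and $|u_x|\le\pi^{-1/2}$ on the line $\tau=0$. So $|\zeta_\rho|<1$ on that line. Also $u=0$ for $\tau<\min_k\tau_k$, and $\zeta_\rho\to0$ as $|x|\to\infty$, uniformly in $\tau\le0$.

Let $O:=(0,-1)$. The inequality $|\zeta_2(O)|\le1$ implies $|S'(0)|\le8e^4$, which is our goal. So we assume from now on, for a contradiction, that $|\zeta_2(O)|>1$.

Fix $0<\eta\le1/(2N)$ so small that the closed boxes $\{|x-\mu_k|\le2\eta,\ |\tau-\tau_k|\le2\eta^2\}$ are disjoint and lie in $\{\tau<-1\}$. Let
$$B_k:=\{|x-\mu_k|<\eta,\ |\tau-\tau_k|<\eta^2\}.$$
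Define $V_\rho$ to be the connected component, containing $O$, of the open set
$$\{\tau<0,\ |\zeta_\rho|>1\}\cup\bigcup_kB_k .$$
The following properties are immediate.
\begin{itemize}
\item $V_\rho$ is bounded, its closure lies in $\{\tau<0\}$, and $V_{\rho'}\subset V_\rho$ for $\rho'>\rho$.
\item Each $B_k$ is either contained in $V_\rho$ or disjoint from it.
\item $\partial V_\rho$ contains no source, and $|\zeta_\rho|\le1$ on $\partial V_\rho$.
\end{itemize}

\subsection{A valence bound}

\begin{lemma}\label{valence}
Suppose that $V_\rho$ contains at most $n$ sources. Then, for every Borel function $\Psi\ge0$ on $(0,\infty)$,
\begin{equation}\label{energy}
\iint_{V_\rho\cap\{\ell>0\}}\Psi(\ell)\,\Big|\frac{\zeta_x}\zeta\Big|^2\dif x\dif\tau\le2\pi n\int_0^\infty\Psi(s)\dif s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{jacobian} and the area formula, it suffices to show that almost every $z\in\mathbb C$ with $|z|>1$ has at most $n$ preimages in $V_\rho$. By Sard's theorem we may take $z$ to be a regular value, and then its preimages are countable. We have
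$$\zeta-z=\frac1{2\rho}e^{\rho^2\tau+i\rho x}\Big(v+\frac i\rho v_x\Big),\qquad v:=u-2\rho e^{-\rho^2\tau}\operatorname{Re}(ze^{-i\rho x}).$$
Near a source $P_k$, write $v=v_0+b_kH(x-\mu_k,\tau-\tau_k)$ with $v_0$ smooth. After discarding finitely many lines of values $z$, we may assume that $v_0(P_k)\ne0$ for every $k$.

Consider the rectangle $Q_k:=\{|x-\mu_k|\le a,\ |\tau-\tau_k|\le s\}\subset B_k$. First choose $a$ so small that $v_0\ne0$ on $Q_k$ whenever $s\le a$, and then choose $s$ small. On the bottom side, $v=v_0\ne0$. On the vertical sides $v\ne0$, because $H(\pm a,\cdot)$ tends to zero at time $0$. On the top side, the function
$$x\mapsto\log|b_kH(x-\mu_k,s)|-\log|v_0(x,\tau_k+s)|$$
has second derivative $-1/(2s)+O(1)<0$. So $v$ has at most two zeros there. We also choose $s$ so that the top side contains no preimage of $z$.

Along $\partial Q_k$, the loop $v+iv_x/\rho$ thus avoids $0$ and meets the imaginary axis at most twice. The winding number of $\zeta|_{\partial Q_k}$ about $z$ is therefore $-1$, $0$ or $1$.

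For each source in $V_\rho$, replace $\zeta$ inside $Q_k$ by any continuous extension of its boundary values. The modified map has degree zero at $z$ on $V_\rho$, because $|\zeta|\le1<|z|$ on $\partial V_\rho$. By additivity, the degree of $\zeta$ at $z$ on $V_\rho\setminus\bigcup_kQ_k$ has absolute value at most $n$. By \eqref{jacobian}, every preimage contributes $-1$ to this degree. Since the rectangles can be taken arbitrarily small, there are at most $n$ preimages.
\end{proof}

\subsection{Halving the strip}

\begin{lemma}\label{halving}
There is an absolute constant $C_1$ with the following property. Let $L\ge4$, $n\ge1$ and $1\le\rho<\rho'\le2$. Suppose that $V_\rho\subset\{|x|<2L\}$, that $V_\rho$ contains at most $n$ sources, and that
$$\eps:=\frac{\rho'-\rho}2\ge C_1\frac{n\log L}L .$$
Then $V_{\rho'}\subset\{|x|<L\}$.
\end{lemma}

\begin{proof}
Suppose not. Then some polygonal path $\gamma\subset V_{\rho'}$ joins $O$ to a point with $|x|=L$, and we stop it at the first such point. Write $\ell=\ell_\rho$ and $\zeta=\zeta_\rho$. By \eqref{margin},
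\begin{equation}\label{onpath}
\ell>\eps(1+t)\qquad\text{on }\gamma\setminus\bigcup_kB_k .
\end{equation}

{\bf Step 1: the path stays in $\{t<L\}$.} Otherwise it meets every horizontal line with $L/2\le t\le L$. The lines that meet some $\overline{B_k}$ correspond to a set of $t$ of measure at most $2N\eta^2\le1$. On each of the other lines, start on $\gamma$ and move away from $x=0$ until $\partial V_\rho$ is reached. Along this segment, of length at most $2L$, the function $\ell$ falls from above $\eps L/2$ to $0$. By the Cauchy--Schwarz inequality, the integral of $\ell_x^2$ over the part where $0<\ell<\eps L/2$ is at least $\eps^2L/8$. Integrate in $t$ over a set of measure at least $L/4$, and apply \eqref{energy} with $\Psi=\chi_{(0,\eps L/2)}$. This gives
$$\eps^2L^2/32\le\pi n\eps L,$$
which is false if $C_1$ is large.

By symmetry, and after passing to a subpath, we may now assume that $\gamma$ lies in the rectangle $\mathcal R:=[0,L]\times[-L,0]$ and joins its two vertical sides. It does not touch the top or the bottom, and it separates them. Let $U$ be the component of $\mathcal R\setminus\gamma$ that contains the top side.

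{\bf Step 2: a function that vanishes on the path.} Let $\theta$ be a fixed smooth nonincreasing function with $\theta=1$ on $(-\infty,1/2]$ and $\theta=0$ on $[3/4,\infty)$. Put $\lambda:=\eps(1+t)$ and $s:=\ell/\lambda$, and define
$$Y:=\theta(s)\ \text{ on }V_\rho,\qquad Y:=1\ \text{ elsewhere}.$$
Then $Y=1$ near $\partial V_\rho$ and near the zeros of $\zeta$. So $Y$ is smooth away from the sources. By \eqref{onpath}, $Y=0$ in a neighborhood of $\gamma\setminus\bigcup_kB_k$. From \eqref{logeq} we obtain, on $V_\rho$,
$$Y_\tau-Y_{xx}=\frac{\theta'(s)}\lambda\big(\ell_x^2-\vartheta^2+2\rho\vartheta+\eps s\big)-\frac{\theta''(s)}{\lambda^2}\,\ell_x^2 .$$
The right side vanishes unless $1/2\le s\le1$. In that range
$$2\rho\vartheta+\eps s\ge\eps/2-4|\vartheta|\ge-8\vartheta^2/\eps .$$
Since $\theta'\le0$, $\eps\le1/2$ and $\lambda\ge\max(\eps,\ell)$, it follows that
$$Y_\tau-Y_{xx}\le\frac C{\eps\,\ell}\,\Big|\frac{\zeta_x}\zeta\Big|^2\qquad\text{where }\tfrac12\le s\le1 .$$
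On $\mathcal R$, the condition $1/2\le s\le1$ forces $\eps/2\le\ell\le\eps(1+L)$. We apply \eqref{energy} with $\Psi(\ell)=1/\ell$ on this interval and $\Psi=0$ elsewhere. The result is
\begin{equation}\label{forcing}
\iint_{\mathcal R}(Y_\tau-Y_{xx})_+\le\frac{Cn\log L}\eps .
\end{equation}

{\bf Step 3: integration above the path.} Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\int\chi=1/2$. Let $\beta$ be a smooth function with values in $[0,1]$ that vanishes near each $\overline{B_k}$ and equals $1$ outside the doubled boxes. We obtain it by rescaling one fixed cutoff, so that $|\beta_x|\le C/\eta$ and $|\beta_\tau|+|\beta_{xx}|\le C/\eta^2$. Each doubled box has area $16\eta^3$. Hence $\varphi:=\chi(x/L)\beta$ satisfies
$$\iint_{\mathcal R}\big(|\varphi_\tau|+|\varphi_{xx}|\big)\le C(1+N\eta)\le C .$$

Let $\widetilde Y:=Y$ on $U$, and $\widetilde Y:=0$ on the rest of $\mathcal R$. This function is smooth near the support of $\varphi$, because $Y$ vanishes near every point of $\gamma$ in that support. It equals $1$ on the top side and $0$ on the bottom side. Integrating by parts in $x$ and using \eqref{forcing}, we find
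$$\frac L2=\iint_{\mathcal R}\partial_\tau(\varphi\widetilde Y)
=\iint_{\mathcal R}\varphi\,(\widetilde Y_\tau-\widetilde Y_{xx})+\iint_{\mathcal R}\widetilde Y(\varphi_\tau+\varphi_{xx})
\le\frac{Cn\log L}\eps+C .$$
Since $n\log L/\eps\ge1$, this gives $\eps\le Cn\log L/L$. That is false if $C_1$ is large.
\end{proof}

\subsection{Proof of Lemma \ref{bernstein}}

Let $n_j:=\#\{k\mid|\mu_k|<2^{j+1}\}$, so that $n_j=0$ for $j\le2$. For $j\ge3$ put $\eps_j:=C_1n_j2^{-j}\log2^j$. By \eqref{hyp},
$$\sum_j\eps_j=C_1\sum_k\ \sum_{j:\,2^{j+1}>|\mu_k|}2^{-j}\log2^j\le CC_1\sum_k\Phi(|\mu_k|)\le\frac12,$$
once $c_0$ is chosen small enough.

Start with $\rho=1$ and with $j$ so large that $V_1\subset\{|x|<2^{j+1}\}$. As long as $n_j\ge1$, apply Lemma \ref{halving} with $L=2^j$ and $n=n_j$. Then replace $\rho$ by $\rho+2\eps_j$, and $j$ by $j-1$. Throughout, $\rho\le2$ and $V_\rho\subset\{|x|<2^{j+1}\}$. The process stops with $n_j=0$, so we reach a set $V_\rho$ that contains no source.

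This set meets none of the boxes $B_k$, and so $\ell>0$ on all of it. Lemma \ref{valence} with $n=0$ shows that $\zeta_x=0$ on $V_\rho$. Thus $\zeta$ is constant on the horizontal segment from $O$ to $\partial V_\rho$. But $|\zeta|>1$ at $O$, and $|\zeta|\le1$ at the other end. This contradiction proves the lemma. \qed

\appendix
\section{Appendix: the curvelet classes}\label{app}

We use the curvelet system described in \cite[Section 2.1 and Appendix]{EHR}, following \cite{CD}. It has these properties.
\begin{itemize}
\item It is a Parseval frame for $L_2(\Rr^2)$.
\item Each curvelet is a unitary affine image of one of a sequence of Schwartz generators. Their Fourier transforms are supported in a fixed square, and each derivative is bounded uniformly along the sequence. So the generators form a bounded subset of $\Sch$.
\item The curvelets of scale $0$ are the translates of one Schwartz function along a square lattice. The Fourier transforms of all other curvelets vanish for $|\xi|<4$.
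\end{itemize}
By the first two properties, every $f\in\mathcal C_\alpha$ satisfies the hypotheses of Theorem \ref{intro1}. This recovers \eqref{ehr}.

\begin{theorem}
For every $\alpha>1/2$ there are $f\in\mathcal C_\alpha$ and $c>0$ such that $\sigma_N(f)_2\ge cN^{1/2-\alpha}$ for all $N\ge1$.
\end{theorem}

\begin{proof}
Let $b\in\Sch(\Rr)$ be nonnegative and nonzero, with $\widehat b$ supported in $[-1,1]$. Put $a:=b*(1+|\cdot|)^{-\alpha}$, which is comparable to $(1+|\cdot|)^{-\alpha}$. Define
$$f(x):=a(x_1)\cos(x_1)\,b(x_2).$$
The spectrum of $f$ lies in $[-2,2]\times[-1,1]$, so only curvelets of scale $0$ have nonzero coefficients. The coefficient at the lattice point $(k_1,k_2)$ is at most $C(1+|k_1|)^{-\alpha}(1+|k_2|)^{-2\alpha}$ in modulus. At most $C\delta^{-1/\alpha}$ of these numbers exceed $\delta$. Hence $f\in\mathcal C_\alpha$.

A nonzero combination of $N$ univariate Gaussians with distinct variances has at most $2(N-1)$ real zeros \cite{KMV}. By perturbing the variances, we see that any $N$-term mixture $S$ changes sign at most $2(N-1)$ times on each horizontal line. So, on each such line, $S$ does not change sign on at least $N$ of the $3N$ intervals $(2\pi i,2\pi(i+1))$ with $N\le i<4N$. Each of these intervals contributes at least $cN^{-2\alpha}b(x_2)^2$ to $\int|f-S|^2\dif x_1$. Integrating in $x_2$ gives $\|f-S\|_2^2\ge cN^{1-2\alpha}$.
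\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} P.~Borwein and T.~Erd\'elyi, A sharp Bernstein-type inequality for exponential sums, \emph{J. Reine Angew. Math.} 476 (1996).

\bibitem{CD} E.~J.~Cand\`es and D.~L.~Donoho, New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{dHGR} M.~V.~de Hoop, K.~Gr\"ochenig and J.~L.~Romero, Exact and approximate expansions with pure Gaussian wavepackets, \emph{SIAM J. Math. Anal.} 46 (2014).

\bibitem{DR} R.~DeVore and A.~Ron, Approximation using scattered shifts of a multivariate function, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{DT} R.~DeVore and V.~N.~Temlyakov, Some remarks on greedy algorithms, \emph{Adv. Comput. Math.} 5 (1996).

\bibitem{Don} D.~L.~Donoho, Sparse components of images and optimal atomic decompositions, \emph{Constr. Approx.} 17 (2001).

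\bibitem{EHR} W.~Erb, T.~Hangelbroek and A.~Ron, Anisotropic Gaussian approximation in $L_2(\Rr^2)$, arXiv:1910.10319.

\bibitem{HR} T.~Hangelbroek and A.~Ron, Nonlinear approximation using Gaussian kernels, \emph{J. Funct. Anal.} 259 (2010).

\bibitem{Hay} W.~K.~Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{KMV} A.~T.~Kalai, A.~Moitra and G.~Valiant, Efficiently learning mixtures of two Gaussians, \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010.

\bibitem{Kim} S.~Kim, Y.~Cheng, X.~Kong, P.~H.~J.~Kelly and A.~J.~Davison, MLP splatting: object-centric neural fields, arXiv:2606.03877.

\bibitem{KP} G.~Kyriazis and P.~Petrushev, New bases for Triebel--Lizorkin and Besov spaces, \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{MM} V.~Maiorov and R.~Meir, Lower bounds for multivariate approximation by affine-invariant dictionaries, \emph{IEEE Trans. Inform. Theory} 47 (2001).

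\bibitem{Pis} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.

\bibitem{RG} C.-H.~Rhee and P.~W.~Glynn, Unbiased estimation with square root convergence for SDE models, \emph{Oper. Res.} 63 (2015).

\bibitem{Wang} H.~Wang, Budgeted-GS: real-time large-scale Gaussian splatting via factoring LOD, arXiv:2610.03162.

\end{thebibliography}

\end{document}
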